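# The sharp threshold in the Kindler–Safra theorem on the slice, and an extension to all multislices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Keller and Klein proved that a Boolean function on the slice $\binom{[n]}{pn}$ with weight $\varepsilon\le p^{Ck}$ above degree $k$ is $O(\varepsilon)$-close to a Boolean function of degree $k$. Their constant $C$ is unspecified. We show that on large slices the right exponent is $(2+o(1))k$, for every fixed $p\le1/2$. The same holds on the cube, so the threshold in the original Kindler–Safra theorem is $4^{-k+o(k)}$. For $p$ below an absolute constant we find the threshold up to a factor $1+O(p)^{k/2}$. We also extend the theorem to all multislices. On the symmetric group we show that almost low-degree Boolean functions are close to decision trees of depth $O(k^4)$.

## 1. Introduction

The slice $\binom{[n]}{\ell}$ carries the uniform measure, and $p=\ell/n\in(0,1/2]$. We identify sets with their indicator vectors and write $x_S=\prod_{i\in S}x_i$. *Boolean* means $\{0,1\}$-valued, and $\|\cdot\|$ is the $L_2$ norm.

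On each domain, $\mathcal P_k$ is the space of functions given by polynomials of degree at most $k$. We write $f^{\le k}$ for the orthogonal projection onto $\mathcal P_k$, and $f^{=k}=f^{\le k}-f^{\le k-1}$. Put
$$W^{>k}(f)=\|f-f^{\le k}\|^2,\qquad \delta_k(f)=\min\{\Pr[f\ne g]: g\in\mathcal P_k\text{ Boolean}\}.$$
Unless stated otherwise, $k\ge1$, $f$ is Boolean, $\varepsilon=W^{>k}(f)$ and $q=f^{\le k}$. The letters $C,c$ denote positive absolute constants, which may change between occurrences.

### Previous results

Extending the theorem of Kindler and Safra [KS] for the cube, Keller and Klein proved the following.

**Theorem KK** ([KK, Theorem 1.4]). *There is an absolute constant $C_0$ such that, on every slice, $\varepsilon\le p^{C_0k}$ implies $\delta_k(f)\le2\varepsilon$.*

The best other results I know are these.

- Dinur, Filmus and Harsha [DFH] showed that, for all $p$ and $\varepsilon$, $f$ is $O_k(\varepsilon)$-close to a sparse polynomial of degree $k$. The journal version treats the biased cube, and an earlier version also treats the slice. This gives a threshold $c_kp^{2k}$ with $c_k$ unspecified, so it does not determine the exponent as $k$ grows.
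- Low-degree tests on slices, again with constants depending on $k$, appear in [ABSSW].
- For $k=1$, Filmus treated the slice [F2], the multislice [F3] and $S_n$ [F4].
- For $k\ge2$ on $S_n$, structure theorems are known for very sparse functions [EFF] and for $\varepsilon=0$, where $f$ is a decision tree of depth $\mathrm{poly}(k)$ [DFLLV]. Filmus [F5] proposed that approximation by such a tree should hold for small $\varepsilon>0$.
- Filmus and Minzer [FM] approximate functions with small Fourier tails by decision lists of exponential width. Their result is incomparable with those below.

### New results

**Theorem 1 (the exponent is 2).** *Let $0<p\le1/2$ and $0<\eta\le1$. Let the domain be the $p$-biased cube $(\{0,1\}^n,\mu_p)$ with any $n$, or a slice with $n\ge p^{-Ck}$. Then*
$$\varepsilon\le(\eta p/k)^C\,p^{(2+\eta)k}\quad\Longrightarrow\quad\delta_k(f)\le C\eta^{-4}\varepsilon .$$

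Taking $\eta=1/k$ and $p=1/2$, we get $\delta_k(f)=O(k^4\varepsilon)$ whenever $\varepsilon\le4^{-k}/\mathrm{poly}(k)$. In contrast, there are functions with $\varepsilon\le p^{2k}$ and $\delta_k(f)=\Omega(p^k)$.

The next theorem needs no lower bound on $n$. Let $\theta_d=\binom{n-d}{\ell-d}/\binom n\ell\le p^d$ be the mean of a degree-$d$ monomial.

**Theorem 2 (all slices; exact threshold for small $p$).**

*(a) On every slice, $\varepsilon\le(cp)^{2k}$ implies $\delta_k(f)\le2\varepsilon$.*

*(b) Let $p\le c$, $\ell\ge2k$ and $\zeta=(Cp)^{k/2}$. If $\varepsilon\le(1-\zeta)\theta_{2k}$, then $\delta_k(f)\le\varepsilon/(1-\zeta)\le2\varepsilon$.*

*(c) If $2k\le\ell\le n/4$, some $f$ has $\varepsilon\le\theta_{2k}$ and $\delta_k(f)\ge(p^{-k}-1)\theta_{2k}$.*

Above the threshold, integer polynomials replace Boolean ones.

**Theorem 3 (all $p$ and all $\varepsilon$).** *On every slice there is a polynomial $g$ of degree at most $k$ with integer coefficients such that $\Pr[f\ne g]\le C^k\varepsilon$. The exponential dependence on $k$ is necessary.*

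A *multislice* is the set of words of length $n$ in which each letter $a$ occurs $\kappa_a\ge1$ times, with the uniform measure. Degree refers to the variables $x_{ia}=\mathbf 1[x_i=a]$, and $p=\min_a\kappa_a/n$. Slices and $S_n$ are the two extreme cases.

**Theorem 4 (all multislices).** *For every $k$ there are positive integers $D,K$ with the following property. For every multislice and every Boolean $f$ on it, there is a polynomial $g=\sum_Bc_Bx_B$ of degree at most $k$, with all $c_B\in\frac1D\mathbb Z$, such that*
$$\|f-g\|^2\le K\varepsilon,\qquad\Pr[f\ne g]\le K\varepsilon,\qquad\sum_B|c_B|\,\mathbb E x_B\le K .$$
*If $\varepsilon\le p^{2k}/K$, then $g$ is Boolean.*

The third inequality says that $g$ is sparse: on average, boundedly many of its monomials are nonzero.

**Theorem 5 (decision trees).** *For every $k$ there are $K,\gamma>0$ such that every Boolean $f$ on $S_n$ agrees, outside a set of measure at most $K\varepsilon^{\gamma}$, with a decision tree of depth $O(k^4)$. Each query asks for the image or the preimage of a point.*

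Theorem 5 confirms the statement proposed in [F5]. I do not optimize the constants in Theorems 4 and 5. For $p$ near $1/2$, I determine the threshold only up to subexponential factors and on large slices, and the conclusion there is $O_\eta(\varepsilon)$ rather than $2\varepsilon$.

The proofs of Theorems 1–3 for slices use Theorem KK. The other proofs use neither it nor [KS].

## 2. Theorem 1 on the cube

We use three standard facts about $\mu_p$.

- A nonzero function in $\mathcal P_d$ is nonzero with probability at least $p^d$. (Fix the variables outside a monomial of top degree.)
- Entropy tensorizes: $\mathrm{Ent}(F)\le\sum_i\mathbb E\,\mathrm{Ent}_i(F)$, where $\mathrm{Ent}(F)=\mathbb E[F\ln F]-\mathbb EF\ln\mathbb EF$.
- On one bit, $\mathrm{Ent}(v^2)\le C\ln(1/p)\mathrm{Var}(v)$ [DS].

We also use the elementary inequality
$$\ln(1/\lambda)\le2(1-\lambda)\ln(1/p)\qquad\text{for }\lambda\in\{p,1-p\}.\tag{1}$$
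For $\lambda=1-p$ it follows from $1-p\ge4^{-p}$.

The main step is a robust edge-isoperimetric inequality.

**Lemma 6.** *Let $h:\{0,1\}^n\to\{0,\pm1\}$ and suppose $\alpha=\Pr[h\ne0]\le p^{(2+\eta)k}$. Then $\alpha\le C\eta^{-4}W^{>k}(h)$.*

*Proof.* Put $\tau=(c\eta)^2$, and suppose for a contradiction that $W^{>k}(h)<\tau^2\alpha$. Let $t=\tau/k$ and $\rho=e^{-t}$. Obtain $y$ from $x$ by resampling each coordinate with probability $1-\rho$. Set
$$u(x)=\mathbb E[h(y)\mid x],\qquad V(x)=\mathrm{Var}[h(y)\mid x]\le1,\qquad d=|u-h|.$$
We have $\hat u(S)=e^{-t|S|}\hat h(S)$. Splitting the Fourier sums at level $k$ gives
$$\|d\|^2\le2\tau^2\alpha,\qquad\mathbb EV=\alpha-\|u\|^2\le3\tau\alpha,\qquad\sum_i\mathbb E\,\mathrm{Var}_i(u)\le(1+\tau)k\alpha.\tag{2}$$

Let $w_i(x)$ be the probability that a fresh bit differs from $x_i$, and let $\Gamma(x)=\sum_iw_i(x)(\partial_iu(x))^2$. Given $x$, the bits $y_i$ are independent, with variances at least $\rho(1-\rho)w_i(x)$. Also $\partial_iu(x)=\rho\,\mathbb E[\partial_ih(y)\mid x]$. Bessel's inequality for the linear part of $h(y)$ therefore gives $V\ge\frac{1-\rho}{\rho}\Gamma\ge t\Gamma$. By Cauchy–Schwarz and (2),
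$$\mathbb E[d\,\Gamma]\le t^{-1}\|d\|\sqrt{\mathbb EV}\le\sqrt{6\tau}\,k\alpha.\tag{3}$$

Let $v=\phi(|u|)$, where $\phi$ is $0$ on $[0,\frac13]$, is $1$ on $[\frac23,1]$, and is linear in between. Thus $v=|h|$ wherever $d\le\frac13$. Consider an edge $\{x,x'\}$ in direction $i$, and put $s=d(x)+d(x')$. We claim that on this edge
$$\mathrm{Ent}_i(v^2)\le2\ln(1/p)\,(1+Cs)\,\mathrm{Var}_i(u).\tag{4}$$
If $s>\frac13$, this follows from the one-bit inequality, since $\phi$ is $3$-Lipschitz. If $s\le\frac13$, then $v=|h|$ at both ends. The left side of (4) vanishes if these two values agree. If they differ, it equals $\lambda\ln(1/\lambda)$ with $\lambda\in\{p,1-p\}$, which is at most $2p(1-p)\ln(1/p)$ by (1). In that case $\mathrm{Var}_i(u)\ge p(1-p)(1-s)^2$, and (4) follows.

Average (4) and sum over $i$. The terms $s\,\mathrm{Var}_i(u)$ add up to $\mathbb E[d\,\Gamma]$. So tensorization, (2) and (3) give
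$$\mathrm{Ent}(v^2)\le(2+O(\sqrt\tau))\,k\alpha\ln(1/p).$$
On the other hand, $v=|h|$ outside a set of measure at most $18\tau^2\alpha$, and $\alpha\le1/4$. Hence $\mathrm{Ent}(v^2)\ge(1-O(\tau^2))\alpha\ln(1/\alpha)$. For small $c$ these two bounds give $\ln(1/\alpha)<(2+\eta)k\ln(1/p)$, a contradiction. ∎

**Lemma 7.** *If $n>k$, the indicator of a point $z$ satisfies $W^{>k}(\mathbf 1_z)\ge\frac12\min\{\mu_p(z),p^{2k+4}\}$.*

*Proof.* Let $Z_j=\#\{i>j:x_i\ne z_i\}$ for $x\sim\mu_p$. The product formula for the Fourier coefficients of $\mathbf 1_z$ gives
$$W^{>k}(\mathbf 1_z)=\Pr[Z_0=0]\Pr[Z_0>k].$$
Let $j\le k+1$ be least such that $\Pr[Z_j>k-j]\ge\frac12$. If $j=0$ we are done.

Otherwise $\Pr[Z_{j-1}\ge k-j+2]<\frac12$. A sum $Z$ of independent Bernoulli variables satisfies $\Pr[Z\ge\lfloor\mathbb EZ\rfloor]\ge\frac12$ [JS], so $\mathbb EZ_j\le\mathbb EZ_{j-1}<k-j+2$. By (1), $\Pr[Z_j=0]\ge p^{2\mathbb EZ_j}$. Therefore
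$$W^{>k}(\mathbf 1_z)\ge(p(1-p))^j\Pr[Z_j=0]\Pr[Z_j>k-j]\ge\tfrac12p^{2k+4}.\qquad∎$$

**Proof of Theorem 1 on the cube.** We glue approximations on facets and then improve the error, as in the low-degree tests of [BKSSZ, BSS].

Let $K=C\eta^{-4}\ge1$ be the factor in Lemma 6. In this proof, fix any positive $\varepsilon$ satisfying the hypothesis of the theorem. If the exponent $C$ in that hypothesis is large enough, then
$$\beta:=100K\varepsilon\ln(1/\varepsilon)<p^{(2+\eta)k+4}.$$
We show by induction on $n$ that $W^{>k}(f)\le\varepsilon$ implies $\delta_k(f)\le K\varepsilon$. This is trivial for $n\le k$, so let $n>k$.

*Gluing.* By averaging, for each $i$ there is $b_i$ with $W^{>k}(f|_{x_i=b_i})\le\varepsilon$. Induction gives a Boolean $g_i\in\mathcal P_k$ on this facet, at distance at most $K\varepsilon$ from $f$. On the intersection of two such facets, $g_i$ and $g_j$ differ with probability at most $2K\varepsilon/p<p^k$, so they coincide there.

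Expand each $g_i$ in the monomials $\prod_{j\in S}(x_j-b_j)$. By the previous paragraph, the coefficient of $S$ is the same for all $i\notin S$. These coefficients define $g\in\mathcal P_k$ extending every $g_i$. The function $g$ is Boolean except possibly at the point $z=1-b$. Moreover $g(z)\in\mathbb Z$, because the alternating sum of the values of $g$ vanishes.

*A rough bound.* Let $h=f-g$. We claim that $\Pr[h\ne0]\le\beta$. Put $Z=\#\{i:x_i=b_i\}$. Summing over the facets gives $\mathbb E[Z\mathbf 1_{h\ne0}]\le K\varepsilon\,\mathbb EZ$.

If $\mathbb EZ\ge8\ln(1/\varepsilon)$, then $\Pr[Z\le\mathbb EZ/2]\le\varepsilon$ by Chernoff's bound. Hence $\Pr[h\ne0]\le3K\varepsilon\le\beta$.

Otherwise write $h=h'+h(z)\mathbf 1_z$. Since $Z\ge1$ away from $z$, we have $\|h'\|^2=\Pr[h'\ne0]\le0.08\beta$. If $h(z)\ne0$, then $W^{>k}(\mathbf 1_z)\le2\varepsilon+2\|h'\|^2\le0.18\beta$, and Lemma 7 gives $\mu_p(z)\le0.36\beta$. This proves the claim.

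*Improving the bound.* The function $g^2-g\in\mathcal P_{2k}$ is nonzero with probability at most $\beta<p^{2k}$, so $g$ is Boolean. Lemma 6 now applies to $h$, and gives $\Pr[h\ne0]\le KW^{>k}(h)=KW^{>k}(f)\le K\varepsilon$. ∎

## 3. Passing to the slice

Let $\mathcal H_j$ be the space of homogeneous multilinear polynomials $h$ of degree $j$ with $\sum_i\partial_ih=0$. We use two standard facts [F1].

- For $j\le n/2$, the space $\mathcal H_j$ is the irreducible $S_n$-module of shape $(n-j,j)$. It is spanned by the *elementary products* $\prod_{s\le j}(x_{a_s}-x_{b_s})$ on $2j$ distinct variables.
- For $k\le\ell$, every $u\in\mathcal P_k$ on the slice has a unique *harmonic representation* in $\bigoplus_{j\le k}\mathcal H_j$.

Write $|u|_*^2$ for the sum of the squared coefficients of this representation, and $(m)_j$ for the falling factorial. By Schur's lemma the $\mathcal H_j$ are orthogonal, and every invariant quadratic form on $\mathcal H_j$ is a multiple of $|\cdot|_*^2$. Testing on an elementary product gives $\|h\|^2=\frac{(\ell)_j(n-\ell)_j}{(n)_{2j}}|h|_*^2$ for $h\in\mathcal H_j$. Since $(m)_j\ge(m/e)^j$ for $j\le m$, we obtain
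$$(p/15)^k|u|_*^2\le\|u\|^2\le|u|_*^2\qquad(u\in\mathcal P_k).\tag{5}$$

**Proof of Theorem 1 on the slice.** By Theorem KK we may assume $\varepsilon>p^{C_0k}$. Couple a uniform point $x$ of the slice with $z\sim\mu_p$, symmetrically in the coordinates, so that one set contains the other. Each coordinate differs with probability at most $1/(2\sqrt n)$.

Testing on an elementary product gives $\mathbb E(h(x)-h(z))^2\le2n^{-1/2}|h|_*^2$ for $h\in\mathcal H_j$. Represent $q$ harmonically. By (5) and $n\ge p^{-Ck}$,
$$\mathbb E(q(x)-q(z))^2\le2(k+1)(15/p)^kn^{-1/2}\le\varepsilon .$$
Thus $\mathbb E(f(x)-q(z))^2\le4\varepsilon$. Let $F(z)$ be a Boolean value nearest to $q(z)$. Then $W^{>k}(F)\le4\varepsilon$ and $\Pr[F(z)\ne f(x)]\le16\varepsilon$.

The cube case gives a Boolean $g$ of degree at most $k$ with $\Pr[F(z)\ne g(z)]=O(\eta^{-4}\varepsilon)$. It depends on at most $k2^{k-1}$ coordinates [NS], so $\Pr[g(x)\ne g(z)]\le\varepsilon$. Hence $\Pr[f(x)\ne g(x)]=O(\eta^{-4}\varepsilon)$. ∎

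**Lemma 8.** *On every slice, every $u\in\mathcal P_k$ satisfies*
$$\text{(a)}\quad\mathbb E_y\max_{z:\,|z\triangle y|\le3k}u(z)^2\le(240/p)^k\|u\|^2,\qquad\qquad\text{(b)}\quad\|u\|_4^4\le(C/p)^k\|u\|^4 .$$

*Proof.* Represent $u$ harmonically, with degree at most $\min(k,\ell)$.

(a) Taylor's formula gives $u(z)=\sum_{S\subseteq z\triangle y}\pm\partial_Su(y)$, so $u(z)^2\le8^k\sum_S(\partial_Su(y))^2$. Each $\partial_Su$ is harmonic, and $\sum_S|\partial_Su|_*^2\le2^k|u|_*^2$. Now apply (5).

(b) If $n<12k$, the slice has at most $2^{12k}$ points and the claim is trivial. Otherwise, by the triangle inequality it suffices to treat $h\in\mathcal H_j$ with $j\le\min(k,\ell)$.

Let $\ell\le m\le3n/4$, and let $z$ be a uniform $m$-element superset of $x$. Checking on elementary products gives
$$\mathbb E[h(z)\mid x]=\frac{(n-m)_j}{(n-\ell)_j}\,h(x),$$
and this factor is at least $(4e)^{-j}$. Under $\mu_p$, the event $\ell\le|z|\le3n/4$ has probability at least $\frac12-e^{-n/8}\ge\frac14$. Jensen's inequality therefore gives $\|h\|_4^4\le4(4e)^{4j}\|h\|_{4,\mu_p}^4$.

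Finally, $\|h\|_{4,\mu_p}^4\le(9/p)^j\|h\|_{2,\mu_p}^4$ by [OD, Theorem 10.21], and $\|h\|_{2,\mu_p}^2=(p(1-p))^j|h|_*^2\le15^j\|h\|^2$. ∎

## 4. Integer approximation: Theorem 3

As in [DFH], we restrict to random, nearly balanced sub-slices. In place of an agreement theorem, we round $q$ near one random point and extrapolate.

For a list $P$ of disjoint transpositions, let $\Delta_P=\prod_{\tau\in P}(1-\tau)$, acting on functions. A subset $T=\{t_1<\dots<t_j\}$ of an ordered set $I$ is *ballot* if each $t_s$ has rank at least $2s$ in $I$. The following basis is a translate of a known one [ARS], which is also used in [ABSSW].

**Lemma 9.** *Let $k\le m\le|I|-k$ and $y\in\{0,1\}^I$. The functions $(x-y)_T=\prod_{i\in T}(x_i-y_i)$, for ballot $T$ with $|T|\le k$, form a basis of $\mathcal P_k$ on $\binom Im$. Integer-valued members of $\mathcal P_k$ have integer coefficients in this basis.*

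*Proof.* Given a ballot set $T$, pair $t_s$ with the $s$-th smallest element $a_s$ of $I\setminus T$. Then $a_s<t_s$. Let $\lambda_T(u)=\Delta_Pu(z)$, where $P$ consists of these pairs, and $z$ is a point containing every $t_s$ and no $a_s$.

For $|S|\le|T|$, the number $\lambda_T((x-y)_S)$ is $\pm1$ if $S$ contains one element of each pair, and is $0$ otherwise. Any such $S\ne T$ has a smaller sum of ranks than $T$. So the integer matrix $(\lambda_T((x-y)_S))$ is unitriangular when sets are ordered by increasing size and then by decreasing rank sum.

There are $\binom{|I|}k$ ballot sets of size at most $k$. Also $\dim\mathcal P_k\le\binom{|I|}k$, because the monomials of degree exactly $k$ span $\mathcal P_k$. Both claims follow, since each $\lambda_T$ is an integer combination of evaluations. ∎

**Proof of the upper bound in Theorem 3.** If $\ell\le k$, take $g=\sum_{|S|=\ell}f(S)x_S$. So assume $\ell>k$. Let $F$ be $q$ rounded pointwise to a nearest integer.

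*Construction.* Choose a uniform point $y$, and then a uniform set $R$ consisting of $k$ ones and $k$ zeros of $y$. Order $[n]$ with $R$ first. For $I\supseteq R$, let $X_I$ be the sub-slice of points that agree with $y$ outside $I$.

A set $T\subseteq I$ with $|T|\le k$ is ballot in $I$ exactly when it is ballot in $[n]$. Also, $(x-y)_T$ vanishes on $X_I$ when $T\not\subseteq I$. Thus the bases of Lemma 9 are compatible with restriction among the $X_I$.

For ballot $T$ with $|T|\le k$, let $c_T$ be the coefficient of $(x-y)_T$ in $F|_{X_{R\cup T}}$ if this restriction has degree at most $k$. Otherwise let $c_T=0$. Then $g=\sum_Tc_T(x-y)_T$ has integer coefficients.

*Analysis.* Let $x$ be an independent uniform point. Let $U$ be a uniform superset of $x\cup y\cup R$ of size $\min(n,3\ell)$. By symmetry, conditionally on $U$ each of $x$ and $y$ is uniform in $X_U=\binom U\ell$.

Let $\varepsilon_U$ be the mean of $(f-q)^2$ on $X_U$, so that $\mathbb E\varepsilon_U=\varepsilon$. The slice $X_U$ has density in $[\frac13,\frac12]$. By Theorem KK, there is a Boolean $G_U\in\mathcal P_k$ on $X_U$ with $\|f-G_U\|^2\le C^k\varepsilon_U$. (Take $G_U=0$ if $\varepsilon_U>3^{-C_0k}$.) Hence also $\|q-G_U\|^2\le C^k\varepsilon_U$ on $X_U$.

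By Lemma 8(a) and Markov's inequality, with probability at least $1-C^k\varepsilon$ we have $|q-G_U|<\frac12$ at all points of $X_U$ within distance $3k$ of $y$. On this event, $F=G_U$ on $X_{R\cup T}$ for all $T\subseteq U$ with $|T|\le k$. The corresponding $c_T$ are then the coefficients of $G_U$, so $g=G_U$ on all of $X_U$. Therefore
$$\Pr[f(x)\ne g(x)]\le C^k\varepsilon+\Pr[f(x)\ne G_U(x)]\le2C^k\varepsilon .$$
Since $g$ depends only on $(y,R)$, some choice of $(y,R)$ works. ∎

## 5. Theorem 2 and sharpness

We need an exact distance lemma. The asymptotic bound $(1-o(1))p^d$, valid for all $p\le1/2$, is due to [ABSS].

**Lemma 10.** *If $d\le\ell\le n/4$, every nonzero $u\in\mathcal P_d$ satisfies $\Pr[u\ne0]\ge\theta_d$.*

*Proof.* We use induction on $d$, the case $d=0$ being clear. Let $N=\binom{n-d}{\ell-d}$. Write $i\sim j$ if $u$ is invariant under exchanging $i$ and $j$. This is an equivalence relation.

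If $i\not\sim j$, then $w\mapsto u(w\cup\{i\})-u(w\cup\{j\})$ is a nonzero function of degree at most $d-1$ on $\binom{[n]\setminus\{i,j\}}{\ell-1}$. By induction, at least $\binom{n-d-1}{\ell-d}\ge\frac34N$ sets in the support of $u$ contain exactly one of $i,j$. A set separates at most two pairs from any triple. So if there are three equivalence classes, the support has size at least $\frac98N$.

Otherwise, symmetrization gives $u(x)=Q(|x\cap A|)$, where $\deg Q\le d$ and $|A|\le n/2$. Choose $B\subseteq A$ of size $b=\min(d,|A|)$, and consider any $w\subseteq A\setminus B$ with $|w|\le\ell-b$. Some $t\in\{0,\dots,b\}$ has $Q(|w|+t)\ne0$. Indeed, if $b=d$ this holds because $Q\ne0$; if $b<d$ it holds because $B=A$ and $u\ne0$.

As $\ell\le(n-|A|)/2$, the number of points of the support that meet $A\setminus B$ in $w$ is at least
$$\binom{n-|A|}{\ell-|w|-t}\ge\binom{n-|A|}{\ell-|w|-b}.$$
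Summing over $w$ gives $\binom{n-b}{\ell-b}\ge N$. ∎

**Proof of Theorem 2.** Take $g$ from Theorem 3. Put $h=f-g$ and $\alpha=\Pr[h\ne0]\le C^k\varepsilon$. Hölder's inequality gives
$$\|h^{\le k}\|^2=\langle h,h^{\le k}\rangle\le\alpha^{1/4}\|h\|\,\|h^{\le k}\|_4 .$$
By Lemma 8(b), $\|h^{\le k}\|^2\le\omega\|h\|^2$, where $\omega=((C_1/p)^k\varepsilon)^{1/2}$ and $C_1$ is absolute. Since $h$ is integer-valued and $W^{>k}(h)=\varepsilon$, for $\omega<1$ we get
$$\alpha\le\|h\|^2\le\varepsilon/(1-\omega).$$
It remains to show that $g^2-g\in\mathcal P_{2k}$ vanishes. Its support has measure at most $\alpha$.

(a) For small $c$ we have $\omega\le\frac12$, so $\alpha\le2(cp)^{2k}$. By Lemma 8(b), a nonzero $u\in\mathcal P_{2k}$ has $\Pr[u\ne0]\ge\|u\|^4/\|u\|_4^4\ge(p/C)^{2k}$. This exceeds $\alpha$ for small $c$.

(b) Take $C=2C_1$. Then $\omega\le(C_1p)^{k/2}<\zeta\le\frac12$ for small $c$. So $\alpha<\theta_{2k}$, and Lemma 10 applies.

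(c) Let $A,B$ be disjoint $k$-sets, $f=x_A\vee x_B$ and $g_0=x_A+x_B$. Then $\varepsilon\le\|f-g_0\|^2=\theta_{2k}$. Since $g_0$ is not Boolean, every Boolean $g\in\mathcal P_k$ differs from it with probability at least $\theta_k$. Thus $\delta_k(f)\ge\theta_k-\theta_{2k}\ge(p^{-k}-1)\theta_{2k}$. ∎

**Sharpness of Theorem 1.** On the cube, the same example has $\varepsilon\le p^{2k}$ and $\delta_k(f)\ge p^k-p^{2k}$. By [ABSS], the latter bound holds up to $o(1)$ on slices with fixed $p\le1/2$, fixed $k$ and $n\to\infty$.

**Sharpness of Theorem 3.** Take $p=1/4$, $f=x_1\cdots x_{k+1}$ and $n\to\infty$. Then $\varepsilon\le\mathbb E\prod_{i\le k+1}(x_i-p)^2\to(3/16)^{k+1}$. By Lemma 10, every $g\in\mathcal P_k$ has $\Pr[f\ne g]\ge\theta_{k+1}\to4^{-k-1}$. So a factor $(4/3)^{k+1}$ is unavoidable.

## 6. Multislices: Theorem 4

From now on, $\lesssim$ and $\asymp$ hide constants depending only on $k$. In this section we assume that $n$ is large in terms of $k$. For the finitely many remaining multislices, take $g=q$, which has rational coefficients, and enlarge $D$ and $K$.

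Random cubes and random reference cells were used for $k=1$ in [F4]. Rounding derivatives from the top degree down follows [KS, KK].

### 6.1 Derivatives

Let $\psi(s)=\mathrm{dist}(s,\mathbb Z)^2$, and let $\varphi$ be one of $|s|$, $s^2$ and $\psi$. Each is even and satisfies $\varphi(s+t)\le2\varphi(s)+2\varphi(t)$. For a uniform list $P$ of $j$ disjoint transpositions of positions, put
$$\mathcal D_j^\varphi(u)=n^j\,\mathbb E_{x,P}\,\varphi(\Delta_Pu(x)),\qquad\mathcal D^\varphi=\sum_{j=0}^k\mathcal D_j^\varphi .$$
We denote the three choices by the superscripts $1$, $2$ and $\psi$.

A *cell* is a pair $e=(i,a)$ of a position and a letter. A list $B$ of cells is *feasible* if its positions are distinct and $x_B=\prod_{e\in B}x_e$ is not identically zero. Sums over $B$ range over feasible sets.

**Lemma 11.**

*(a) $\mathcal D^2(u)\lesssim\|u\|^2$ for $u\in\mathcal P_k$.*

*(b) $\mathcal D^\psi(q)\lesssim\varepsilon$.*

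*(c) $\|u^{=j}\|^2\le\mathcal D_j^2(u)$ for all $u$, whenever $n\ge2j$.*

*(d) For $|B|\le k$, both $\mathcal D^1(x_B)$ and $\mathcal D^2(x_B)$ are $\lesssim\mathbb Ex_B$. For $j\le k$, $\mathcal D_j^2(\sum_{|B|=j}a_Bx_B)\lesssim\sum_Ba_B^2\,\mathbb Ex_B$.*

*Proof.* A *random cube* $Q$ consists of a uniform word $x$ and $m=\lfloor n/2\rfloor$ uniform disjoint transpositions. For $z\in\{0,1\}^m$, let $u_Q(z)$ be the value of $u$ at the word obtained from $x$ by applying the transpositions selected by $z$. Then $\deg u_Q\le\deg u$ and $\mathbb E_Q\|u_Q\|^2=\|u\|^2$.

On the uniform cube, Parseval's identity gives $\sum_S\|\partial_Sv\|^2\le5^k\|v\|^2$ for $v\in\mathcal P_k$. Applying this to $u_Q$ and averaging proves (a).

Theorem 1 gives a Boolean $G_Q\in\mathcal P_k$ with $\|f_Q-G_Q\|^2\lesssim\|f_Q-q_Q\|^2$. (Above the threshold, take $G_Q=0$.) Thus
$$\mathbb E_Q\|q_Q-G_Q\|^2\lesssim\varepsilon.\tag{6}$$
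Since $\psi(\partial_Sq_Q)\le(\partial_S(q_Q-G_Q))^2$, part (b) follows in the same way as (a).

For (c) we use Young's rule [Sa]. It shows that $u^{=j}$ is the projection of $u$ to the isotypic components $S^\lambda$ with $\lambda_1=n-j$. These modules have dimension at most $n^j$. Each contains the sign representation of $S_2^j$, because $(n-j,j)$ dominates $\lambda$. So the orthogonal projection $2^{-j}\Delta_P$ has trace at least $1$ on each of them. Its average over $P$ is central and positive semidefinite, and acts on these modules by scalars at least $n^{-j}$. This gives (c).

For (d), $\Delta_Px_B=0$ unless every pair of $P$ meets the positions of $B$. That event has probability $\lesssim n^{-|P|}$, which proves the first claim. For fixed $x$ and $P$ with $|P|=j$, at most $4^j$ sets $B$ of size $j$ have $\Delta_Px_B(x)\ne0$. The second claim follows by Cauchy–Schwarz. ∎

### 6.2 Choosing coefficients

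Polynomial representations on a multislice are far from unique. We construct one whose top coefficients are short integer combinations of typical derivatives.

Let $\pi$ be the distribution on cells with $\pi(i,a)=\kappa_a/n^2$. A feasible list $B$ of at most $4k$ cells satisfies
$$\mathbb Ex_B\asymp\prod_{(i,a)\in B}\kappa_a/n.\tag{7}$$
Call a letter $a$ *rare* if $\kappa_a<4k$. Two cells *clash* if they share a position or a rare letter. A $\pi$-random cell clashes with a given cell with probability $O(k/n)$. A feasible list of fewer than $4k$ cells remains feasible after we append a cell that clashes with none of its cells.

Introduce commuting indeterminates $t_e$. For $e=(i,a)$ and $e'=(i',a')$, put
$$[e,e']=t_{ia}+t_{i'a'}-t_{ia'}-t_{i'a}.$$
Fix $j$. A *box* is a product $\prod_{s\le j}[e_s,e_s']$ whose list of $2j$ cells is feasible. Every box lies in the span $M$ of the feasible monomials $t_B$ of degree $j$.

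Given $u=\sum_{|B|\le j}u_Bx_B$, define a linear functional on $M$ by $\Lambda(t_B)=u_B$. If $x$ contains the cells of a box, and $P$ exchanges the two positions in each factor, then direct expansion gives
$$\Lambda\Big(\prod_s[e_s,e_s']\Big)=\Delta_Pu(x).\tag{8}$$

**Lemma 12.** *Let $1\le j\le k$, $d_j=(j!)^{4j+1}$ and $u\in\mathcal P_j$. For each choice of $\varphi$ there are integer combinations $b_B$ of values of $u$ such that*
$$d_ju-\sum_{|B|=j}b_Bx_B\in\mathcal P_{j-1},\qquad\sum_{|B|=j}\varphi(b_B)\,\mathbb Ex_B\lesssim\mathcal D_j^\varphi(u).$$

*Proof.* Let $N=4j+1$. Sample reference lists $R_h=(r_{h1},\dots,r_{hj})$ for $h\le N$, with all cells independent and distributed as $\pi$. With probability at least $\frac12$ no two reference cells clash, and we work on this event.

A list *avoids* $R_h$ if none of its cells clashes with a cell of $R_h$. A box involves $2j$ positions and at most $2j$ letters. Each of these causes a clash with at most one reference cell. So every box avoids some $R_h$.

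Define $T_h:M\to M$ by
$$T_h(t_{e_1}\cdots t_{e_j})=\frac1{j!}\sum_{\sigma\in S_j}\prod_s[e_s,r_{h\sigma(s)}]$$
if $(e_1,\dots,e_j)$ avoids $R_h$, and by $0$ otherwise. Let $M_h$ be the span of the boxes that avoid $R_h$. Two properties hold.

1. *$T_h$ is the identity on $M_h$.* For any cell $r$, the linear map $\Phi_r:t_e\mapsto[e,r]$ fixes every $[e,e']$. All monomials of a box $v_1\cdots v_j$ avoiding $R_h$ also avoid $R_h$. So $T_h$ sends this box to $\frac1{j!}\sum_\sigma\prod_s\Phi_{r_{h\sigma(s)}}v_s=v_1\cdots v_j$.
2. *$T_{h'}M_h\subseteq M_h$ for $h'\ne h$.* This holds because $R_{h'}$ avoids $R_h$.

It follows that $\Pi=I-(I-T_1)\cdots(I-T_N)$ fixes every box. Put $b_B=d_j\Lambda(\Pi t_B)$. By (8), $d_ju$ and $\sum b_Bx_B$ have the same derivatives of order $j$. By Lemma 11(c), their difference lies in $\mathcal P_{j-1}$.

Now expand $d_j\Pi t_B$. A term is specified by a nonempty set of factors $T_h$, a permutation for each factor, and one of the $4^j$ monomials after each factor except the last. There are boundedly many such patterns. Each contributes either zero or a fixed integer multiple of a box. By (8), $b_B$ is an integer combination of values of $u$.

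For a fixed pattern, the positions and letters of the box are copied from prescribed entries of $B,R_1,\dots,R_N$. No position entry or letter entry is copied twice, because each $R_h$ is introduced at most once. Under $\pi$, the position and the letter are independent. So if $B\sim\pi^j$, the $2j$ cells prescribed by the pattern have law $\pi^{2j}$, before we restrict to any event.

By (7) and (8), the expectation of $\varphi(b_B)$, restricted to feasible $B$ and non-clashing references, is therefore $\lesssim\mathbb E_{x,P}\varphi(\Delta_Pu(x))$. Fix references that achieve this bound up to a factor $2$. Multiplying by $n^j$ and using (7) again completes the proof. ∎

**Lemma 13.** *If $j\le2k$, every nonzero $u\in\mathcal P_j$ has $\Pr[u\ne0]\gtrsim p^j$.*

*Proof.* We may assume $u\notin\mathcal P_{j-1}$. By Lemma 11(c), $\Lambda$ is nonzero on some box $\prod_s[(i_s,a_s),(i_s',a_s')]$. Sample letters $b_s$ independently with probabilities $\kappa_b/n$. With probability at least $\frac12$, no rare $b_s$ equals another sampled letter or a letter of the box. In that case, expand using
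$$[(i,a),(i',a')]=[(i,a),(i',b)]-[(i,a'),(i',b)].$$
This gives a box on the same positions, with letters $b_s$ at $i_s'$, on which $\Lambda\ne0$. A uniform word contains its cells with probability $\gtrsim p^j\prod_s\kappa_{b_s}/n$.

These events are disjoint for different tuples $(b_s)$. So for the fixed list $P$ of pairs $(i_s,i_s')$, we have $\Pr[\Delta_Pu\ne0]\gtrsim p^j$. Finally, $\Pr[\Delta_Pu\ne0]\le2^j\Pr[u\ne0]$. ∎

### 6.3 Proof of Theorem 4

Put $D_j=d_1\cdots d_j$ and $D_0=1$.

*Approximation.* We claim that for $j\le k$ and $u\in\mathcal P_j$, there is an integer polynomial $G$ of degree at most $j$ with $\|D_ju-G\|^2\lesssim\mathcal D^\psi(u)$. For $j=0$, round the constant $u$.

For $j\ge1$, apply Lemma 12 with $\varphi=\psi$, and round each $b_B$ to obtain an integer polynomial $G_j$. Write $d_ju-G_j=w+u'$, where $w=(d_ju-G_j)^{=j}$ and $u'\in\mathcal P_{j-1}$. By Lemma 11(c) and (d),
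$$\|w\|^2\lesssim\sum_B\psi(b_B)\mathbb Ex_B\lesssim\mathcal D^\psi(u).$$
Since $G_j$ is integer-valued, Lemma 11(a) gives $\mathcal D^\psi(u')\lesssim\mathcal D^\psi(u)+\|w\|^2\lesssim\mathcal D^\psi(u)$. Let $G'$ be the polynomial that induction gives for $u'$. Then $G=D_{j-1}G_j+G'$ proves the claim.

Apply the claim to $q$ and set $g=G/D_k$. By Lemma 11(b), $\|f-g\|^2\lesssim\varepsilon$. Also $\Pr[f\ne g]\le D_k^2\|f-g\|^2\lesssim\varepsilon$.

*Sparsity.* We claim that for integer-valued $u\in\mathcal P_j$, one can write $D_ju=\sum_{|B|\le j}b_Bx_B$ with integers $b_B$ and $\sum|b_B|\mathbb Ex_B\lesssim\mathcal D^1(u)$. This is clear for $j=0$. For $j\ge1$, apply Lemma 12 with $\varphi(s)=|s|$. The remainder $u'\in\mathcal P_{j-1}$ is integer-valued, and $\mathcal D^1(u')\lesssim\mathcal D^1(u)$ by Lemma 11(d). So induction applies.

As $G$ is integer-valued, $\mathcal D^1(G)\le\mathcal D^2(G)\lesssim\|G\|^2\lesssim1$. This gives the required representation of $g$, with denominator $D_k^2$.

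*Booleanity.* We have $\Pr[g^2-g\ne0]\lesssim\varepsilon$. If $\varepsilon\le p^{2k}/K$ with $K$ large, Lemma 13 forces $g^2=g$. ∎

The power $p^{2k}$ is also optimal on $S_n$. Use the example of Theorem 2(c), with Lemma 13 in place of Lemma 10.

## 7. Decision trees: Theorem 5

The domain is now $S_n$. We first bound the moments of $q$.

**Lemma 14.** *For every $t$, $\mathbb E|q|^t$ is bounded in terms of $k$ and $t$ only.*

*Proof.* Implicit constants here may depend on $t$. Fix an integer $J>(t+1)(k+1)$. We may assume that $n$ is large.

Let $T=\exp(-\frac1n\sum_\tau(1-\tau))$, where the sum is over all transpositions. This is an averaging operator. On $S^\lambda$, the sum of all transpositions acts as the sum of the contents of $\lambda$, which is at most $n(\lambda_1-1)/2$. So if $\lambda_1=n-j$, the eigenvalue of $T$ is at most $e^{-j/2}$. For $j\le J$ it equals $e^{-j+O(1/n)}$.

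Fix a smooth function $\chi$ that is $0$ on $[0,e^{-k-2/3}]$ and $1$ on $[e^{-k-1/3},1]$. For $m\ge1$, let the polynomial $A_m$ interpolate $z^{-m}\chi(z)$ at the boundedly many distinct eigenvalues of $T$ on $\mathcal P_J$. Divided differences are bounded by derivatives, so Newton's formula shows that $A_m$ has coefficients $O(e^{(k+1)m})$.

Hence $f_m=T^mA_m(T)f$ satisfies $\|f_m\|_\infty\lesssim e^{(k+1)m}$. Moreover $f_m-q=T^mA_m(T)(f-f^{\le J})$, so $\|f_m-q\|\lesssim e^{(k+1)m-Jm/2}$. Chebyshev's inequality gives $\Pr[|q|>K'e^{(k+1)m}]\le e^{-Jm}$ for a constant $K'$ and all $m\ge1$. This bounds the $t$-th moment. ∎

**Proof of Theorem 5.** We use an approximate form of the classical strategy of querying maximal monomials, due to Nisan and Smolensky.

Let $L=2k^2+1$. A Boolean function in $\mathcal P_k$ on the cube has block sensitivity at most $2k^2$ [NS]. It therefore cannot have nonzero Fourier coefficients on $L$ disjoint $k$-sets.

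If $n\le10kL$, query every position. Otherwise we find at most $4kL$ queries after which the restricted function has, on average, weight $\lesssim\varepsilon^{1/(2L)}$ above degree $k-1$.

For a feasible list $v$ of $2k$ cells, let $\Lambda(v)$ be the corresponding derivative of $q$, as in (8). For a set $H$ of positions and letters, put
$$\sigma(H)=n^{-3k}\sum_{v\text{ using no member of }H}\Lambda(v)^2 .$$
Choose $H$ minimizing $\sigma(H)$ subject to $|H|\le4kL$, and call the minimum $\sigma$.

*Bounding $\sigma$.* Choose lists $v_1,\dots,v_L$ successively, each using none of the positions or letters of its predecessors. By minimality,
$$\sum_{v_1,\dots,v_L}\prod_s\Lambda(v_s)^2\ge(\sigma n^{3k})^L .$$
In a random cube $Q$, disjoint $k$-sets $S_1,\dots,S_L$ of directions determine a uniformly random tuple of such lists, and $|\Lambda(v_s)|=2^k|\widehat{q_Q}(S_s)|$. There are at most $n^{4kL}$ tuples of lists, and $\gtrsim n^{kL}$ choices of $(S_s)$. In every choice, some $S_s$ has $\widehat{G_Q}(S_s)=0$. Therefore
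$$\sigma^L\lesssim\mathbb E_Q\sum_{S_1,\dots,S_L}\prod_s\widehat{q_Q}(S_s)^2\le L\,\mathbb E_Q\big[\|q_Q-G_Q\|^2\|q_Q\|^{2L-2}\big]\lesssim\sqrt\varepsilon .$$
For the last step, bound one factor $\|q_Q-G_Q\|$ by $1+\|q_Q\|$. Then apply Cauchy–Schwarz, (6) and Lemma 14.

*Querying $H$.* Query all members of $H$. Each answer $\rho$ leaves a copy of $S_{n'}$ with $n'\ge n/2\ge2k$. By symmetry, a uniform list of $2k$ cells in this random copy is uniform among the $\gtrsim n^{4k}$ lists that use no member of $H$. Lemma 11(c) then gives $\mathbb E_\rho\|(q|_\rho)^{=k}\|^2\lesssim\sigma$. Hence
$$\mathbb E_\rho W^{>k-1}(f|_\rho)\lesssim\varepsilon+\sigma\lesssim\varepsilon^{1/(2L)}.$$

Apply induction on $k$ to each $f|_\rho$, and average using Jensen's inequality. For $k=0$, the majority value has error at most $2\,\mathrm{Var}(f)$. The total depth is $\sum_{j\le k}O(j^3)=O(k^4)$, and one may take $\gamma=\prod_{j=1}^k(4j^2+2)^{-1}$. ∎

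## References

- [ABSS] P. Amireddy, A. R. Behera, S. Srinivasan, M. Sudan, *A near-optimal polynomial distance lemma over Boolean slices*, ICALP 2025.
- [ABSSW] P. Amireddy, A. R. Behera, S. Srinivasan, M. Sudan, S. V. Willumsgaard, *Low-degree testing over Boolean slices*, arXiv:2608.21730.
- [ARS] R. Anstee, L. Rónyai, A. Sali, *Shattering news*, Graphs Combin., 2002.
- [BKSSZ] A. Bhattacharyya, S. Kopparty, G. Schoenebeck, M. Sudan, D. Zuckerman, *Optimal testing of Reed–Muller codes*, FOCS 2010.
- [BSS] M. Bafna, S. Srinivasan, M. Sudan, *Local decoding and testing of polynomials over grids*, Random Structures Algorithms, 2020.
- [DFH] I. Dinur, Y. Filmus, P. Harsha, *Sparse juntas on the biased hypercube*, TheoretiCS, 2024; earlier versions at arXiv:1711.09428.
- [DFLLV] N. Dafni, Y. Filmus, N. Lifshitz, N. Lindzey, M. Vinyals, *Complexity measures on the symmetric group and beyond*, Combinatorial Theory, 2026.
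- [DS] P. Diaconis, L. Saloff-Coste, *Logarithmic Sobolev inequalities for finite Markov chains*, Ann. Appl. Probab., 1996.
- [EFF] D. Ellis, Y. Filmus, E. Friedgut, *Low-degree Boolean functions on $S_n$, with an application to isoperimetry*, arXiv:1511.08694.
- [F1] Y. Filmus, *An orthogonal basis for functions over a slice of the Boolean hypercube*, Electron. J. Combin., 2016.
- [F2] Y. Filmus, *Friedgut–Kalai–Naor theorem for slices of the Boolean cube*, Chicago J. Theoret. Comput. Sci., 2016.
- [F3] Y. Filmus, *FKN theorem for the multislice, with applications*, arXiv:1809.03089.
- [F4] Y. Filmus, *Boolean functions on $S_n$ which are nearly linear*, Discrete Analysis, 2021.
- [F5] Y. Filmus, abstract of a talk at the Simons Institute, 28 July 2023.
- [FM] Y. Filmus, D. Minzer, *On the proof of Friedgut's DNF conjecture*, arXiv:2611.40054.
- [JS] K. Jogdeo, S. M. Samuels, *Monotone convergence of binomial probabilities and a generalization of Ramanujan's equation*, Ann. Math. Statist., 1968.
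- [KK] N. Keller, O. Klein, *A structure theorem for almost low-degree functions on the slice*, Israel J. Math., 2020; arXiv:1901.08839.
- [KS] G. Kindler, S. Safra, *Noise-resistant Boolean functions are juntas*, manuscript, 2002.
- [NS] N. Nisan, M. Szegedy, *On the degree of Boolean functions as real polynomials*, Comput. Complexity, 1994.
- [OD] R. O'Donnell, *Analysis of Boolean Functions*, Cambridge University Press, 2014.
- [Sa] B. Sagan, *The Symmetric Group*, 2nd ed., Springer, 2001.
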